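\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\bf On the convergence of the combinatorial Yamabe flow for ball packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extended combinatorial Yamabe flow of ball packings on a triangulated closed 3-manifold. Ge, Jiang and Shen proved that it converges when the triangulation is regular. We prove that it converges on every triangulation and from every initial packing. The limit has positive radii if and only if there is a real or virtual packing of constant curvature, and in that case the convergence is exponential. We then show that such a packing exists whenever each vertex lies in at most $22$ tetrahedra; the previous bound was $11$. Finally, we disprove the conjecture that it exists whenever the vertex degrees differ by at most $10$. Every closed 3-manifold has counterexamples whose degrees differ by at most $2$, which is the least possible.
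\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Preliminaries}
Ball packings were introduced by Cooper and Rivin \cite{CR} as a three dimensional counterpart of Thurston's circle packings \cite{T}. Let $M$ be a closed connected 3-manifold and let $\T$ be a simplicial triangulation of $M$, with vertex set $V=\{1,\dots,N\}$. The letter $\tau$ denotes a tetrahedron of $\T$, which we identify with its set of vertices. The \emph{degree} $d_i$ is the number of tetrahedra containing $i$. If $i$ has $n_i$ neighbours, Euler's formula for its link gives $d_i=2n_i-4$, so all degrees are even. The triangulation is \emph{regular} if they are all equal.

A \emph{packing} is a vector $r\in\R^N_{>0}$. It gives the edge $\{ij\}$ the length $r_i+r_j$. These lengths make $\tau$ a Euclidean tetrahedron exactly when
\[
Q_\tau=\Big(\sum_{i\in\tau}\frac1{r_i}\Big)^2-2\sum_{i\in\tau}\frac1{r_i^2}>0 .
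\]
In that case $\tau$ is called \emph{real}, and $\tilde\alpha_{\tau,i}$ denotes its solid angle at $i$. Otherwise $\tau$ is \emph{virtual}, and following Xu \cite{Xu} one puts $\tilde\alpha_{\tau,i}=2\pi$ at the vertex of smallest radius and $\tilde\alpha_{\tau,i}=0$ at the other three. A packing is real if all its tetrahedra are real, and virtual otherwise. The real packings form an open set $\mathcal M_\T$. The extended curvature and its average are
\[
\widetilde K_i=4\pi-\sum_{\tau\ni i}\tilde\alpha_{\tau,i},\qquad
\tilde\lambda(r)=\frac{\sum_i\widetilde K_ir_i}{\|r\|},\qquad\text{where }\|r\|=\sum_ir_i .
\]
We write $Y_\T$ and $\widetilde Y_\T$ for the infima of $\tilde\lambda$ over $\mathcal M_\T$ and over $\R^N_{>0}$. A packing has \emph{constant curvature} if all $\widetilde K_i$ are equal.

To find such packings, Glickenstein \cite{G1,G2} introduced a combinatorial Yamabe flow, modelled on the surface flow of Chow and Luo \cite{CL}. It can leave $\mathcal M_\T$ in finite time. Ge, Jiang and Shen \cite{GJS} therefore studied the extended flow
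\begin{equation}\label{flow}
\frac{dr_i}{dt}=(\tilde\lambda-\widetilde K_i)r_i ,
\end{equation}
whose solutions exist for all $t\ge0$ and preserve $\|r\|$. Their main theorem states that on a regular triangulation every solution converges exponentially fast to a real packing of constant curvature. For other triangulations they obtained convergence when a real packing of constant curvature exists and $\tilde\lambda(r(0))$ is below a threshold. They asked whether existence alone is enough \cite[\S5.3]{GJS}. They also showed that a real or virtual packing of constant curvature exists if all $d_i\le11$, and conjectured that one exists if $|d_i-d_j|\le10$ for all $i,j$. (References to \cite{GJS} are to the arXiv version of 2018.)

In hyperbolic background geometry, Ge and Hua \cite{GH} proved that the extended flow has unique solutions, and that a packing of zero curvature exists if all $d_i\ge23$ and does not exist if all $d_i\le22$. Ji \cite{Ji} has recently studied existence and uniqueness of the flows on infinite triangulations. On surfaces, Takatsu \cite{Ta} studied the convergence of the Chow--Luo flow to degenerate circle patterns.

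\subsection{Main results}
Our first theorem describes the flow with no hypothesis on the triangulation or on the initial packing. Since (\ref{flow}) commutes with scaling, we normalize $\|r(0)\|=1$.

\begin{theorem}\label{main1}
Let $\T$ be any triangulation and let $r(0)\in\R^N_{>0}$ with $\|r(0)\|=1$. The solution of (\ref{flow}) is unique, it converges to some $r_\infty\in[0,\infty)^N$, and
\begin{equation}\label{rate}
0\le\tilde\lambda(r(t))-\widetilde Y_\T\le\frac1t\ln\frac1{\min_ir_i(0)}\qquad(t>0).
\end{equation}
\begin{enumerate}
\item If $\T$ has a packing of constant curvature, real or virtual, then $r_\infty$ is such a packing and $r(t)\to r_\infty$ exponentially fast. If $\T$ has a real one, $\hat r$, then $r_\infty=\hat r/\|\hat r\|$.
\item If $\T$ has no such packing, then the set $I$ of vertices at which $r_\infty$ vanishes is nonempty and independent of $r(0)$, and $\widetilde K_j(r(t))\to\widetilde Y_\T$ for every $j\notin I$.
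\end{enumerate}
\end{theorem}

On a regular triangulation $(1,\dots,1)$ is real and has constant curvature, so part 1 contains the main theorem of \cite{GJS}. It also answers their question. The convergence is proved with relative entropy, a standard Lyapunov function for replicator equations and Hessian gradient flows \cite{HS,ABB}. The rate needs a different argument when the limit is virtual, because the limit need not be isolated and the vector field need not be differentiable there.

Theorem \ref{main1} reduces convergence to existence, and the remaining results concern existence.

\begin{theorem}\label{main2}
If $d_i\le22$ for all $i$, then $\T$ has a real or virtual packing of constant curvature. Hence every solution of (\ref{flow}) converges exponentially fast to such a packing.
\end{theorem}

The hypothesis holds exactly when the packing $(1,\dots,1)$ has positive curvature at every vertex. In contrast, no condition on the difference of the degrees, short of regularity, guarantees existence.

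\begin{theorem}\label{main3}
For every closed connected 3-manifold $M$ and every sufficiently large even $d$, there is a triangulation of $M$ with all degrees in $\{d-2,d\}$ that has no real or virtual packing of constant curvature.
\end{theorem}

This disproves \cite[Conjecture 1]{GJS}. Along the way we prove \cite[Conjecture 2]{GJS}, which asserts that a packing of constant curvature exists if $\widetilde Y_\T=Y_\T$ (Proposition \ref{conj2}).

We do not determine the image of the curvature map, which is asked for in \cite[Question 1]{GJS}. Nor do we know whether the bound in Theorem \ref{main2} is optimal. Example \ref{ex42} shows that $22$ cannot be replaced by $42$.

\begin{question}
What is the largest even $D$ such that every triangulation with all $d_i\le D$ has a packing of constant curvature? By the results above, $22\le D\le40$.
\end{question}

Section 2 identifies packings of constant curvature with the interior maximum points of a concave function on a simplex. Sections 3, 4 and 5 prove Theorems \ref{main1}, \ref{main2} and \ref{main3} respectively. The Appendix contains the proof of an elementary lemma on systems of inequalities.

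\section{The extended functional and its maximizers}
In estimates, $c$ and $C$ denote positive constants that may change from line to line, and $|x|$ is the Euclidean norm of a vector $x$.

\subsection{A single tetrahedron}
In this subsection $r\in\R^4_{>0}$, and we omit the index $\tau$. Put
\[
f(r)=\sum_{i=1}^4\tilde\alpha_ir_i,\qquad
g(x,y,z)=\Big(\frac1x+\frac1y+\frac1z+2\sqrt{\frac1{xy}+\frac1{yz}+\frac1{zx}}\,\Big)^{-1}.
\]
Both functions are symmetric and homogeneous of degree one, and $g$ has positive partial derivatives. Let $D_i=\{r:r_i\le g(r_j,r_k,r_l)\}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. We use the following known facts.

\begin{lemma}[\cite{CR,Ri,G2,Xu}; see {\cite[\S2.2 and \S4]{GJS}}]\label{known}
The set $\{Q\le0\}$ is the disjoint union of $D_1,\dots,D_4$, and $\tilde\alpha_i=2\pi$ on $D_i$. The function $f$ is $C^1$ and concave on $\R^4_{>0}$, with $\nabla f=\tilde\alpha$. On $\{Q>0\}$ it is smooth, and the kernel of its Hessian at $r$ is spanned by $r$.
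\end{lemma}

Concavity and homogeneity give $f(r)\le\tilde\alpha(\hat r)\cdot r$ for all $r,\hat r$. Taking $\hat r\in D_i$ and $\hat r=(1,1,1,1)$, we get
\begin{equation}\label{upper}
0\le f(r)\le2\pi\min_ir_i,\qquad f(r)\le\bar\alpha\sum_ir_i ,
\end{equation}
where $\bar\alpha=3\arccos\frac13-\pi=0.55128\ldots$ is the solid angle of a regular tetrahedron. Thus $f$ extends continuously by $0$ to the boundary of $[0,\infty)^4$. Since $f$ is nondecreasing in each variable, we may also let up to three variables be $\infty$, by taking limits. We shall need the classical inequality
\begin{equation}\label{anglesum}
\tilde\alpha_1+\tilde\alpha_2+\tilde\alpha_3+\tilde\alpha_4\le2\pi .
\end{equation}
It holds because the four vertex cones of a tetrahedron and their negatives, moved to the origin, have disjoint interiors.

\begin{lemma}\label{values}
We have $f(a,\infty,\infty,\infty)=2\pi a$, $f(1,1,\infty,\infty)=2\pi$ and $f(\frac14,1,1,\infty)=\frac\pi2$. Moreover $f(r)\le\frac\pi3(r_1+r_2+r_3)$ for all $r$, and $f(1,1,1,\infty)=\pi$.
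\end{lemma}
\begin{proof}
As $R\to\infty$ we have $g(R,R,R)\to\infty$, $g(1,R,R)\uparrow1$ and $g(1,1,R)\uparrow\frac14$. Since $f=2\pi r_1$ on $D_1$, the first three values follow from monotonicity and (\ref{upper}). The tetrahedron with radii $(1,1,1,R)$ tends to a right prism over an equilateral triangle, so its solid angles tend to $(\frac\pi3,\frac\pi3,\frac\pi3,0)$. This gives the inequality, and also $f(1,1,1,\infty)\ge\pi$.
\end{proof}

\begin{lemma}\label{quad}
Fix $\hat r\in\R^4_{>0}$ and put $\varphi(r)=\tilde\alpha(\hat r)\cdot r-f(r)\ge0$. For $r$ near $\hat r$ the following hold.
\begin{enumerate}
\item If $\hat r$ is real, then $\varphi(r)\ge c\,\big(\ln(r_i/\hat r_i)-\ln(r_j/\hat r_j)\big)^2$ for all $i,j$.
\item If $\hat r_1=g(\hat r_2,\hat r_3,\hat r_4)$, then $\varphi(r)\ge c\,\big(\max\{r_1-g(r_2,r_3,r_4),0\}\big)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\varphi$ and $\nabla\varphi$ vanish on the ray through $\hat r$, and the Hessian of $\varphi$ is positive definite transversally to this ray. Taylor's formula gives the claim.

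In the second case write $g=g(r_2,r_3,r_4)$ and suppose $r_1>g$. As a quadratic polynomial in $1/r_1$, $Q$ has two distinct roots, the larger being $1/g$. Hence $Q\ge c(r_1-g)$. Let $u_2,u_3,u_4$ be the unit vectors along the edges at the vertex $1$. Euler's formula for a solid angle \cite{Er} gives
\[
\Big|\tan\frac{\tilde\alpha_1}2\Big|=\frac{|\det(u_2,u_3,u_4)|}{|1+u_2\cdot u_3+u_3\cdot u_4+u_4\cdot u_2|}\ge c\cdot\mathrm{Volume},
\]
and the volume of the tetrahedron is $\frac13r_1r_2r_3r_4\sqrt Q$. As $\tilde\alpha_1$ is close to $2\pi$, we obtain
\[
\partial\varphi/\partial r_1=2\pi-\tilde\alpha_1\ge c\sqrt{r_1-g}\ge c(r_1-g).
\]
Now integrate in $r_1$ from $g$, where $\varphi=0$.
\end{proof}

\subsection{The functional on the closed simplex}
For $r\in[0,\infty)^N$ put $F(r)=\sum_\tau f(r_\tau)$, where $r_\tau=(r_i)_{i\in\tau}$. This function is continuous, concave and homogeneous. On $\R^N_{>0}$ it is $C^1$, and
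\[
A_i:=\frac{\partial F}{\partial r_i}=\sum_{\tau\ni i}\tilde\alpha_{\tau,i}=4\pi-\widetilde K_i,\qquad \tilde\lambda=4\pi-\frac{F(r)}{\|r\|}.
\]
Let $\Delta=\{r\in[0,\infty)^N:\|r\|=1\}$ and
\[
\mu=\max_\Delta F=4\pi-\widetilde Y_\T>0 .
\]
A point of $\Delta$ at which $F=\mu$ will be called a \emph{maximizer}. For $r\in\R^N_{>0}$ and $p\in[0,\infty)^N$ we have
\begin{equation}\label{tangent}
F(p)\le A(r)\cdot p,\qquad F(r)=A(r)\cdot r .
\end{equation}

\begin{lemma}\label{max}
A packing in $\Delta$ has constant curvature if and only if it is a maximizer, and then all $A_i=\mu$. If $p$ is any maximizer, $J=\{j:p_j>0\}$ and $I=V\setminus J$, then:
\begin{enumerate}
\item for each $j\in J$, we have $\sum_{\tau:\,j\in\tau\subset J}\tilde\alpha_{\tau,j}(p)=\mu$;
\item if $I\ne\emptyset$, some tetrahedron has exactly one vertex in $I$;
\item for every $s\in[0,\infty)^I$, extended by $s_j=\infty$ on $J$,
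\begin{equation}\label{test}
\sum_{\tau\cap I\ne\emptyset}f(s_\tau)\le\mu\sum_{i\in I}s_i .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
A packing in $\Delta$ of constant curvature is a maximizer by (\ref{tangent}). On vectors with support $J$, the function $F(r)-\mu\|r\|=\sum_{\tau\subset J}f(r_\tau)-\mu\|r\|$ is $C^1$ and has a maximum at $p$. This gives 1, and for $J=V$ it gives the converse of the first assertion.

Some tetrahedron lies in $J$, because $\mu>0$. If $I\ne\emptyset$ then, $M$ being connected, one such tetrahedron shares a face with a tetrahedron not contained in $J$. This gives 2.

Finally, let $r$ equal $p$ on $J$ and $\varepsilon s$ on $I$. The inequality $F(r)-F(p)\le\mu\varepsilon\sum_Is_i$ reads $\sum_{\tau\cap I\neq\emptyset}f(r_\tau/\varepsilon)\le\mu\sum_Is_i$. Let $\varepsilon\to0$.
\end{proof}

\subsection{The two Yamabe invariants}
\begin{proposition}\label{conj2}
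$\widetilde Y_\T=Y_\T$ if and only if some packing of constant curvature lies in the closure of $\mathcal M_\T$.
\end{proposition}
\begin{proof}
If such a packing exists, the equality follows from Lemma \ref{max} and continuity. Conversely, if $\widetilde Y_\T=Y_\T$, there are real packings $r^n\in\Delta$ converging to a maximizer $p$. If $p$ is not positive, Lemma \ref{max}(2) gives a tetrahedron $\{ijkl\}$ with $p_i=0$ and $p_j,p_k,p_l>0$. Then $r^n_i<g(r_j^n,r_k^n,r_l^n)$ for large $n$, so $r^n$ is virtual, a contradiction. Hence $p$ is positive and has constant curvature.
\end{proof}

\section{Convergence of the extended flow}
On $\Delta$ the flow (\ref{flow}) takes the form
\begin{equation}\label{replicator}
r_i'=\big(A_i(r)-F(r)\big)r_i .
\end{equation}
The factor $A_i-F$ is continuous and bounded, so solutions exist for all $t\ge0$ and stay positive. Put $E(r)=\mu-F(r)=\tilde\lambda(r)-\widetilde Y_\T$. Along a solution,
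\begin{equation}\label{dE}
E'=-\sum_ir_i(A_i-F)^2\le0 .
\end{equation}

\subsection{Uniqueness of the solution}
The hyperbolic counterpart of the next statement is due to Ge and Hua \cite{GH}.

\begin{proposition}\label{unique}
Two solutions of (\ref{replicator}) with the same initial value coincide.
\end{proposition}
\begin{proof}
Let $r,\rho$ be the solutions, and put $B_i=A_i-F$. Then
\[
\frac d{dt}\sum_i(\sqrt{r_i}-\sqrt{\rho_i})^2
=\frac12\sum_i\big(B_i(r)-B_i(\rho)\big)(r_i-\rho_i)
+\frac12\sum_i\big(B_i(r)+B_i(\rho)\big)(\sqrt{r_i}-\sqrt{\rho_i})^2 .
\]
Since $\|r\|=\|\rho\|$, the first sum on the right equals $(A(r)-A(\rho))\cdot(r-\rho)$, which is nonpositive by concavity. The $B_i$ are bounded, so Gronwall's inequality applies.
\end{proof}

\subsection{Convergence for arbitrary triangulations}
The argument of this subsection is the entropy method of \cite{HS,ABB}.

\begin{proposition}\label{converge}
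Every solution of (\ref{replicator}) satisfies (\ref{rate}) and converges to a maximizer $r_\infty$. The support of $r_\infty$ is the union of the supports of all maximizers.
\end{proposition}
\begin{proof}
For a maximizer $p$ and a positive $r\in\Delta$, put
\[
H_p(r)=\sum_ip_i\ln\frac{p_i}{r_i}=\sum_i\Big(p_i\ln\frac{p_i}{r_i}-p_i+r_i\Big),
\]
with $0\ln0=0$. The $i$-th term of the last sum is at least $(\sqrt{p_i}-\sqrt{r_i})^2$. By (\ref{tangent}),
\[
\frac d{dt}H_p(r(t))=F(r)-A(r)\cdot p\le F(r)-F(p)=-E(r).
\]
As $E$ is nonincreasing, $tE(r(t))\le H_p(r(0))\le\ln(1/\min_ir_i(0))$. This is (\ref{rate}).

Choose $t_n\to\infty$ such that $r(t_n)$ converges, say to $r_\infty$. By (\ref{rate}), $r_\infty$ is a maximizer. So $H_{r_\infty}(r(t))$ is nonincreasing, and it tends to $0$ along $t_n$. It therefore tends to $0$, and $r(t)\to r_\infty$. Lastly, $H_p(r(t))$ is bounded for every maximizer $p$, so $r_i(t)$ stays away from $0$ whenever $p_i>0$.
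\end{proof}

\subsection{The exponential rate}
We show that near a packing of constant curvature, $E$ controls the squared distance to the set of maximizers. This rests on the following error bound, proved in the Appendix.

\begin{lemma}\label{error}
Consider finitely many constraints $x_{i(e)}\le h_e(x)$ on $x\in\R^N$. Suppose that each $h_e$ is a $C^1$ function of the variables $x_j$, $j\in S_e$, that its partial derivatives in these variables are positive, and that $h_e(t,\dots,t)=t$ for all $t$. There is a constant $C$ with the following property. If $|x|$ and $\varepsilon\ge0$ are small enough and $x_{i(e)}\le h_e(x)+\varepsilon$ for all $e$, then some $y$ with $|y-x|\le C\varepsilon$ satisfies all the constraints.
\end{lemma}

\begin{proposition}\label{growth}
Let $\hat r$ be a positive maximizer. For every $r\in\Delta$ near $\hat r$ there is a maximizer $p$ with $|p-r|\le C\sqrt{E(r)}$.
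\end{proposition}
\begin{proof}
Since all $A_i(\hat r)=\mu$,
\begin{equation}\label{split}
E(r)=\sum_\tau\big(\tilde\alpha(\hat r_\tau)\cdot r_\tau-f(r_\tau)\big),
\end{equation}
and every term is nonnegative. Put $x_i=\ln(r_i/\hat r_i)$, and consider the following constraints.
\begin{itemize}
\item For each $\tau$ that is real at $\hat r$ and each ordered pair $i,j\in\tau$: $x_i\le x_j$.
\item For each $\tau=\{ijkl\}$ with $\hat r_i=g(\hat r_j,\hat r_k,\hat r_l)$: $x_i\le\ln\big(g(\hat r_je^{x_j},\hat r_ke^{x_k},\hat r_le^{x_l})/\hat r_i\big)$.
\end{itemize}
They satisfy the hypotheses of Lemma \ref{error}. By (\ref{split}) and Lemma \ref{quad}, $x$ violates each of them by at most $C\sqrt{E(r)}$. Hence they have an exact solution $y$ with $|y-x|\le C\sqrt{E(r)}$.

The packing $(\hat r_ie^{y_i})$ has the same extended angles as $\hat r$. For the tetrahedra listed above this is what the constraints say. For any other $\tau$, the point $\hat r_\tau$ is interior to some $D_i$, and $y$ is small. So this packing has constant curvature. Its norm is $1+O(\sqrt{E(r)})$, and we let $p$ be its normalization.
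\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Uniqueness, convergence and (\ref{rate}) are Propositions \ref{unique} and \ref{converge}.

Suppose a packing of constant curvature exists. By Proposition \ref{converge} and Lemma \ref{max}, $r_\infty$ is positive and has constant curvature. For large $t$, apply Proposition \ref{growth} with $\hat r=r_\infty$ and $r=r(t)$. Using (\ref{tangent}), $\|p\|=\|r\|$ and (\ref{dE}), we get
\[
E=F(p)-F(r)\le\sum_i(A_i-F)(p_i-r_i)\le C\sqrt{-E'}\sqrt E ,
\]
because the $r_i(t)$ are bounded below. Thus $E'\le-cE$, and $E$ decays exponentially. Since $r_i\le1$, we have $|r'|^2\le-E'$, so
\[
\int_t^{t+1}|r'|\le\sqrt{E(r(t))}.
\]
Summing over unit intervals gives $|r(t)-r_\infty|\le Ce^{-ct}$.

If $\hat r\in\Delta$ is real and has constant curvature, apply (\ref{split}) to $r=r_\infty$. Each term vanishes. Each is also convex, so by Lemma \ref{quad}(1) it vanishes only on the ray through $\hat r_\tau$. As $M$ is connected, $r_\infty=\hat r$.

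Suppose now that no packing has constant curvature. Then $I\ne\emptyset$, and $I$ is independent of $r(0)$ by Proposition \ref{converge}. Let $j\notin I$. If $\tau\ni j$ meets $I$, then $\tilde\alpha_{\tau,j}r_j\le f(r_\tau)\to0$, so $\tilde\alpha_{\tau,j}\to0$. Lemma \ref{max}(1) now gives $A_j(r(t))\to\mu$.
\end{proof}

\subsection{Prescribed curvature}
\begin{corollary}
Let $\bar K\in\R^N$. A solution of $r_i'=(\bar K_i-\widetilde K_i)r_i$ converges in $\R^N_{>0}$ if and only if $\bar K\in\widetilde K(\R^N_{>0})$. In that case it converges exponentially fast to a packing of curvature $\bar K$.
\end{corollary}
\begin{proof}
A positive limit is a zero of the vector field, so it has curvature $\bar K$. Conversely, let $\bar K=\widetilde K(\bar r)$ and put $\bar F(r)=F(r)+\sum_i(\bar K_i-4\pi)r_i$. Then $\nabla\bar F=\bar K-\widetilde K$, and $\max_\Delta\bar F=0$ is attained at $\bar r/\|\bar r\|$. The normalization $\rho=r/\|r\|$ solves (\ref{replicator}) with $\bar F$ in place of $F$. Adding a linear function to $F$ affects neither (\ref{tangent}) nor (\ref{split}), so the proofs above apply. They show that $\rho$ converges exponentially fast to a positive point at which $\nabla\bar F=0$, and that $(\ln\|r\|)'=\bar F(\rho)$ decays exponentially.
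\end{proof}

\section{Existence for triangulations of degree at most 22}
In this section all $d_i\le22$, so each vertex has at most $13$ neighbours. By (\ref{upper}),
\begin{equation}\label{mubound}
\mu\le22\bar\alpha<12.13<\tfrac{31}8\pi .
\end{equation}
We shall prove that every maximizer is positive, which gives Theorem \ref{main2}. Suppose instead that $p$ is a maximizer with support $J$ and that $I=V\setminus J\neq\emptyset$. We will contradict (\ref{mubound}) by inserting a suitable $s$ into (\ref{test}).

A tetrahedron has \emph{type} $t$ if it has $t$ vertices in $I$. A tetrahedron of type $1$ is a \emph{cap}. Its vertex in $I$ is its \emph{apex}, and we say that the cap lies \emph{over} the opposite face. Caps exist by Lemma \ref{max}(2). If $x$ is the apex of $n$ caps, then (\ref{test}) for the indicator function of $x$ gives $2\pi n\le\mu<4\pi$. So \emph{distinct caps have distinct apexes}.

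\subsection{Patches}
For $j\in J$ let $L_j$ be the link of $j$, a triangulated 2-sphere. A triangle of $L_j$ is given the type of the corresponding tetrahedron. By Lemma \ref{max}(1), $L_j$ has a triangle of type $0$.

A \emph{patch at $j$} is a connected component $P$ of the subcomplex of $L_j$ spanned by the vertices in $I$. Patches at different vertices are regarded as distinct. A tetrahedron \emph{belongs to} $P$ if it contains $j$ and a vertex of $P$. Thus a tetrahedron of type $t\in\{1,2,3\}$ belongs to exactly $4-t$ patches. A \emph{rim vertex} of $P$ is a vertex of $P$ adjacent in $L_j$ to a vertex of $J$. Let
\[
v=\#\{\text{vertices of }P\},\qquad u=\#\{\text{rim vertices of }P\},\qquad b=\#\{\text{caps belonging to }P\}.
\]
Apexes are distinct rim vertices, so $b\le u\le v$. A cap of $P$ over $\{jkl\}$ determines an edge $\{kl\}$ of $L_j$, which we call a \emph{base} of $P$. Bases are counted with multiplicity.

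\begin{lemma}\label{patch}
Let $P$ be a patch at $j$.
\begin{enumerate}
\item We have $b\ge3$. If $b=3$, the bases form a $3$-cycle, and the triangles of $L_j$ meeting $P$ fill one of the two discs bounded by it.
\item If three of the bases form a $3$-cycle, then $b\ne4$.
\item If a cap belongs to $P$ and to a patch $P'$ at $k\neq j$, then a second cap belongs to both.
\end{enumerate}
\end{lemma}
\begin{proof}
The triangles meeting $P$ form a nonempty proper subset of the triangles of $L_j$. Its boundary mod $2$ is therefore a nonzero cycle, and this boundary is the sum of the bases. This gives 1. It gives 2 as well, because a single edge is not a cycle.

For 3, consider the link of the edge $\{jk\}$. It is a circle, and the given cap corresponds to an edge at one end of a maximal arc of vertices in $I$. The arc lies in both $P$ and $P'$. The edge at its other end gives the second cap.
\end{proof}

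\begin{lemma}\label{count}
Let $0\le\kappa\le4$. If
\[
\sum_P\Big(\frac{20-\kappa}{12}\,b-\frac{\kappa-2}4\,v-\frac12\Big)>0,
\]
where the sum is over all patches, then $\mu>\kappa\pi$.
\end{lemma}
\begin{proof}
For $x\in I$ put $s_x=1$ if $x$ lies in a triangle whose other two vertices are in $J$. Put $s_x=\frac14$ for the other $x\in I$ that have a neighbour in $J$, and $s_x=0$ for the rest. Thus $s\ge\frac14$ on every patch, and $s=1$ at its rim vertices. We estimate the two sides of (\ref{test}) patch by patch.

\emph{The right side.} Let each patch pay $\frac13$ for the apex of each of its caps, $\frac12$ for each of its other rim vertices, and $\frac14$ for each of its remaining vertices. An apex is paid for by three patches. Any other $x$ with $s_x=1$ is a rim vertex of at least two patches. Hence
\begin{equation}\label{cost}
\sum_Is_x\le\sum_P\Big(\frac{u+v}4-\frac b6\Big).
\end{equation}

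\emph{The left side.} For each $\tau$ of type $1$, $2$ or $3$, divide $f(s_\tau)/\pi$ equally among the patches to which $\tau$ belongs. Fix $P$, and let $t_2,t_3$ be the numbers of its tetrahedra of types $2$ and $3$. Call an edge of $P$ \emph{single} if exactly one of the two triangles of $L_j$ containing it has type $2$, and \emph{double} if both do. Let $e_1,e_2$ be the numbers of single and double edges, so that $t_2=e_1+2e_2$.

By Lemma \ref{values}, $P$ receives $\frac23$ from each cap and $1$ from each tetrahedron of type $2$. From a triangle of type $3$ it receives at least $\frac14$, at least $\frac12$ if two of its vertices are rim vertices, and $1$ if all three are. The ends of a single edge are rim vertices, so a triangle of type $3$ with $n$ single edges gives at least $(1+n)/4$. In all, $P$ receives at least
\[
\frac23b+t_2+\frac{t_3+e_1}4=\frac23b+\frac{t_2+t_3}4+\Big(e_1+\frac32e_2\Big).
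\]

The complex $P$ has $(t_2+3t_3)/2$ edges, so $\chi(P)=v-(t_2+t_3)/2$. It is a connected proper subcomplex of a sphere, so $\chi(P)\le1$. Hence $t_2+t_3\ge2v-2$.

We claim that $e_1+\frac32e_2\ge u$. Consider the graph formed by the rim vertices and the single and double edges. A component containing a cycle has at least as many edges as vertices. Suppose a component is a tree. The single edges form the boundary mod $2$ of the set of triangles of $P$, so the tree contains none of them. Then no vertex of the tree lies in a triangle of $P$, since on turning around such a vertex we would cross a single edge. So every edge of $P$ at a vertex of the tree is double, and the tree is all of $P$. In that case $e_2=v-1$ and $v\ge b\ge3$, so $\frac32e_2\ge v$. The claim follows, and we obtain
\begin{equation}\label{gain}
\frac1\pi\sum_{\tau\cap I\ne\emptyset}f(s_\tau)\ge\sum_P\Big(\frac23b+\frac{v-1}2+u\Big).
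\end{equation}

Subtract $\kappa$ times (\ref{cost}) from (\ref{gain}). The coefficient of $u$ is $1-\kappa/4\ge0$, so we may replace $u$ by $b$. What remains is the sum in the statement. Thus the left side of (\ref{test}) exceeds $\kappa\pi\sum_Is_x$.
\end{proof}

Each $L_j$ has at least three vertices in $J$, so $v\le10$ for every patch. For $\kappa=3$ each term in Lemma \ref{count} is then at least $\frac{17}4-\frac52-\frac12>0$. Hence
\begin{equation}\label{threepi}
\mu>3\pi .
\end{equation}
By Lemma \ref{max}(1), each $L_j$ therefore has at least two triangles of type $0$, and so at least four vertices in $J$. Thus \emph{$v\le9$ for every patch}.

Now take $\kappa=\frac{31}8$. To contradict (\ref{mubound}), it suffices to prove
\begin{equation}\label{goal}
\sum_P(43b-15v-16)>0 .
\end{equation}
Let each patch give $\theta(P)=43-(15v+16)/b$ to each of its caps. The \emph{charge} of a cap is the sum it receives from its three patches, and (\ref{goal}) says that the total charge is positive. Call a patch \emph{small} if $b=3$. Since $v\le9$,
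\begin{equation}\label{theta}
3\theta=113-15v\ge-22\ \text{ if }b=3,\qquad \theta\ge\tfrac{21}4\ \text{ if }b\ge4,\qquad \theta\ge\tfrac{64}5\ \text{ if }b\ge5 .
\end{equation}
A cap that belongs to at most one small patch has charge at least $\frac{21}2-\frac{22}3>0$. The other caps will be treated in groups of four.

\subsection{Necks}
Suppose a cap over $\{jkl\}$ belongs to small patches $P_j$ at $j$ and $P_k$ at $k$. By Lemma \ref{patch}(1), the caps of $P_j$ lie over $\{jkl\}$, $\{jkm\}$ and $\{jlm\}$ for some $m\in J$. By Lemma \ref{patch}(3), the first two belong to $P_k$. The third cap of $P_k$ then lies over $\{klm\}$. We have found four caps, one over each triple in $Z=\{j,k,l,m\}$, and we call this set of caps a \emph{neck}.

Apply Lemma \ref{patch}(3) to the edges $\{jl\}$ and $\{kl\}$. It shows that the three caps of the neck containing $l$ belong to one patch $P_l$. In the same way the three containing $m$ belong to one patch $P_m$. So the total charge of the neck is
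\[
3\sum_{x\in Z}\theta(P_x).
\]
By Lemma \ref{patch}(2), each $P_x$ is small or has $b\ge5$.

A small patch containing one cap of the neck is one of the $P_x$, so all its caps lie in the neck. Every neck is the set of caps of two small patches that have a cap in common. It follows that distinct necks are disjoint. It remains to show that each neck has positive charge.

If $P_x$ is small, the $3$-cycle on $Z\setminus\{x\}$ divides $L_x$ into the disc containing $P_x$ and another disc $W_x$. Let $w_x$ be the number of interior vertices of $W_x$. All triangles of type $0$ in $L_x$ lie in $W_x$, and there are at least two of them. Therefore
\begin{equation}\label{w}
w_x\ge1,\qquad v(P_x)\le10-w_x .
\end{equation}

\begin{lemma}\label{neck1}
If some $P_x$ is not small, the neck has positive charge.
\end{lemma}
\begin{proof}
We show that at most one small patch of the neck has $v=9$. Suppose $P_x$ and $P_y$ both do. Then $w_x=w_y=1$, so $W_x$ and $W_y$ are cones with vertices $q,q'\in J$. A triangle in $Z$ containing $x$ and $y$ is a face of a cap and of just one other tetrahedron, so $q=q'$. Hence $q$ spans a tetrahedron with each of the four triangles in $Z$, and these four tetrahedra form the whole star of $q$. They include every tetrahedron of type $0$ containing $x$, $y$ or $q$. Lemma \ref{max}(1) and (\ref{anglesum}) give $3\mu\le8\pi$, contrary to (\ref{threepi}).

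A small patch with $v\le8$ has $3\theta\ge-7$. By (\ref{theta}), the charge is at least $3\cdot\frac{64}5-22-7-7>0$.
\end{proof}

For the last case we use a theorem of Kalai \cite{Ka}: \emph{if the vertices of a triangulated closed connected 3-manifold are placed generically in $\R^4$, then every infinitesimal motion of the vertices that preserves all edge lengths to first order is induced by an infinitesimal isometry of $\R^4$.} It implies that, in a triangulation with at least $8$ vertices, at least $16$ edges meet any given set of $4$ vertices. Otherwise a dimension count would give a nonzero length-preserving motion supported on these $4$ vertices. But an infinitesimal isometry of $\R^4$ that vanishes at four affinely independent points is zero.

\begin{lemma}\label{neck2}
If all four $P_x$ are small, the neck has positive charge.
\end{lemma}
\begin{proof}
The four triangles in $Z$ form an embedded 2-sphere. The set $Z$ is not a tetrahedron of $\T$, since otherwise $W_x$ would be a single triangle. Any two caps of the neck belong to a common small patch, so all four lie on the same side of the sphere, and the discs $W_x$ lie on the other side.

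Cut $M$ along the sphere and close each of the two boundary spheres with a tetrahedron, as in \cite{Wa}. Let $\T'$ be the component that contains the discs $W_x$. It is a triangulated closed 3-manifold having $Z$ as a tetrahedron, and in it each $x\in Z$ has $w_x$ neighbours outside $Z$.

Suppose $\T'$ has at most $7$ vertices. Then it does not contain the second copy of $Z$, so the sphere separates $M$. Let $J'$ be the set of vertices of $\T'$ that lie in $J$. Every tetrahedron of $\T$ of type $0$ that meets $J'$ is a tetrahedron of $\T'$, and all degrees in $\T'$ are at most $8$. Lemma \ref{max}(1) and (\ref{upper}) give
\[
\mu\sum_{x\in J'}p_x=\sum_{\tau\subset J'}f(p_\tau)\le8\bar\alpha\sum_{x\in J'}p_x ,
\]
contrary to (\ref{threepi}).

So $\T'$ has at least $8$ vertices, and Kalai's theorem gives $6+\sum_xw_x\ge16$. By (\ref{w}), $\sum_xv(P_x)\le30$. The charge is at least $4\cdot113-15\cdot30=2$.
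\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemmas \ref{neck1} and \ref{neck2} complete the proof of (\ref{goal}). By Lemma \ref{count}, $\mu>\frac{31}8\pi$, which contradicts (\ref{mubound}). Hence every maximizer is positive, and so has constant curvature. The statement on the flow follows from Theorem \ref{main1}.
\end{proof}

\section{Non-existence for degree difference 2}
\subsection{An obstruction}
\begin{lemma}\label{obstruction}
Suppose there are a nonempty set $B\subset V$ and a number $\nu<\mu$ such that
\[
\sum_{\tau\cap B\ne\emptyset}f(r_\tau)\le\nu\sum_{i\in B}r_i\qquad\text{for all }r\in\R^N_{>0}.
\]
Then no real or virtual packing has constant curvature.
\end{lemma}
\begin{proof}
Let $r$ be a packing, and let $r^*$ be obtained from $r$ by putting $0$ on $B$. Then
\[
F(r)\le F(r^*)+\nu\sum_Br_i\le\mu\|r^*\|+\nu\sum_Br_i<\mu\|r\|.
\]
Now apply Lemma \ref{max}.
\end{proof}

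\begin{example}\label{ex42}\rm
The boundary of the cyclic 4-polytope with $21$ vertices has $189$ tetrahedra, and all its degrees are $36$. Replace one tetrahedron by the boundary of the 4-dimensional cross-polytope with one facet removed. The largest degree becomes $42$. Let $B$ be the set of four new vertices. Evaluating $F$ at the indicator function of the old vertices gives $\mu\ge188\cdot4\bar\alpha/21>19.7$.

Each vertex of $B$ lies in $1,3,3,1$ tetrahedra having respectively $1,2,3,4$ vertices in $B$. By (\ref{upper}) and Lemma \ref{values}, on these tetrahedra $f$ is at most $2\pi,\pi,\frac\pi3,\bar\alpha$ times the sum of the radii in $B$. So Lemma \ref{obstruction} applies with $\nu=6\pi+\bar\alpha<19.5$.
\end{example}

\subsection{Triangulations with two degrees}
We build a triangulation in which most vertices have degree $d$, but which contains a large block where all but boundedly many have degree $d-2$.

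\emph{Step 1. A partition of the vertices into tetrahedra.}
Take any triangulation of $M$, with $n_0\ge5$ vertices. Each vertex lies in at least four tetrahedra, so by Hall's theorem we can assign to the vertices $v$ distinct tetrahedra $\{v,x,y,z\}$ containing them. Subdivide $\{v,x,y,z\}$ at a new interior vertex $v_3$, then $\{v,y,z,v_3\}$ at $v_2$, and then $\{v,z,v_3,v_2\}$ at $v_1$.

In the resulting triangulation $\T^*$, the $n_0$ tetrahedra $\sigma_v=\{v,v_1,v_2,v_3\}$ partition the vertex set. The vertex $v_i$ has exactly $i$ neighbours outside $\sigma_v$. Let $e_v\ge3$ be the number of neighbours of $v$ outside $\sigma_v$, let $k=\max_ve_v$, and let $L$ be the number of tetrahedra of $\T^*$. These numbers are now fixed.

\emph{Step 2. Blocks.}
Let $m>2k+2$. The join of two $m$-cycles is a triangulated 3-sphere with vertices $a_i,b_i$ and tetrahedra
\[
T_{i,j}=\{a_i,a_{i+1},b_j,b_{j+1}\}\qquad(i,j\in\mathbb Z/m).
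\]
Each vertex has $m+2$ neighbours.

For $0\le n\le k$, a \emph{fan of length $n$ at $a_i$} is the following sequence of 2--3 moves. For $t=1,\dots,n$ in turn, replace the two tetrahedra $\{a_i,a_{i+t},b_{i-1},b_i\}$ and $T_{i+t,i-1}$ by three tetrahedra around the new edge $a_ia_{i+t+1}$. The fan creates the edges $a_ia_{i+2},\dots,a_ia_{i+n+1}$ and removes no edge. Of the original tetrahedra it uses only $T_{i+t,i-1}$ with $0\le t\le n$. A fan at $b_i$ is defined by exchanging the two cycles; it uses only $T_{i-1,i+t}$ with $0\le t\le n$.

Because $m>2k+2$, fans at different vertices use different tetrahedra and create different edges. We may therefore choose the lengths of all $2m$ fans independently, and we still obtain a simplicial 3-sphere, which we call a \emph{block}. The tetrahedron $T_{i,j}$ survives unless $i-j\in\{\pm1,\dots,\pm(k+1)\}$. In particular $T_{0,0}$ survives. If all fans have length $k$, each vertex has $\delta=m+2k+2$ neighbours.

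\emph{Step 3. Gluing.}
For each $v$, take a block with all fans of length $k$ and shorten five of the fans: the one at $a_0$ by $e_v$, the one at $b_0$ by $3$, and those at $a_1$, $b_1$ and $b_{-k}$ by $1$. The vertices $a_0,a_1,b_1,b_0$ lose $e_v,1,2,3$ neighbours respectively. The $e_v+6$ distinct vertices
\[
a_{k+2-e_v},\dots,a_{k+2},\qquad b_{k-1},\dots,b_{k+2},\qquad b_{-k}
\]
lose one neighbour each.

Remove the interior of $T_{0,0}$ and substitute the remaining ball for $\sigma_v$, identifying $(a_0,a_1,b_1,b_0)$ with $(v,v_1,v_2,v_3)$. When this has been done for every $v$, we have a triangulation of $M$ with $2mn_0$ vertices. The identified vertices have exactly $\delta$ neighbours, and all others have $\delta$ or $\delta-1$. Thus all degrees are $d$ or $d-2$, where
\[
d=2\delta-4=2m+4k .
\]

\emph{Step 4. Lowering one block.}
Choose one block, with vertex set $B$. Step 3 did not affect the indices $k+3,\dots,m-k-1$. Divide them into consecutive intervals of length $2k+2$, with a remainder of at most $2k+1$ indices. For every $i$ in the first half of an interval, shorten the fans at $a_i$ and $b_i$ by $1$. The edges $a_ia_{i+k+1}$ and $b_ib_{i+k+1}$ thereby omitted form a matching.

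Call the final triangulation $\T$. Its degrees are still $d$ or $d-2$. The set $X$ of vertices of $B$ of degree $d$ has at most $8k+8$ elements, and it includes the four identified vertices.

\subsection{Proof of Theorem \ref{main3}}
As $m$ varies, $d$ takes all sufficiently large even values. We check the hypothesis of Lemma \ref{obstruction} for large $m$, with $\nu=(d-1)\bar\alpha$.

At most $2m+n_0(k+6)$ of the $2mn_0$ vertices have degree $d-2$. For large $m$ this is fewer than half of them. Therefore
\[
\mu\ge\frac{F(1,\dots,1)}N=\frac{\bar\alpha}N\sum_id_i>(d-1)\bar\alpha=\nu .
\]

Put $\eta=\bar\alpha/(2\pi)$, and fix an integer $n$, independent of $m$, with $n\eta\bar\alpha\ge2\pi L+\bar\alpha$. For each $x\in X$ we select $n$ tetrahedra of the block containing $x$, and in each of them we mark a vertex outside $X$. We require all selected tetrahedra to be distinct and all marked vertices to be distinct. For large $m$ this can be done greedily, since at most $(8k+8)n$ choices are made. Indeed, for $x=a_i$ there are at least $m-2k-3$ surviving tetrahedra $T_{i,j}$, in which we may mark $b_j$; the case $x=b_i$ is symmetric.

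By (\ref{upper}), we can bound $f(r_\tau)$ for each $\tau$ meeting $B$ as follows.
\begin{itemize}
\item If $\tau$ is selected, with marked vertex $y$, use $f(r_\tau)\le(1-\eta)\bar\alpha\sum_{i\in\tau}r_i+2\pi\eta\,r_y$.
\item If $\tau$ is any other tetrahedron of the block, use $f(r_\tau)\le\bar\alpha\sum_{i\in\tau}r_i$.
\item Otherwise $\tau$ is one of the $L$ tetrahedra of $\T^*$ and contains an identified vertex $x\in X$. Use $f(r_\tau)\le2\pi r_x$.
\end{itemize}
The sum of these bounds is a linear form in $(r_i)_{i\in B}$. For $y\in B\setminus X$, the coefficient of $r_y$ is at most $(d-2)\bar\alpha+2\pi\eta=\nu$. For $x\in X$, the coefficient of $r_x$ is at most $d\bar\alpha-n\eta\bar\alpha+2\pi L\le\nu$. Lemma \ref{obstruction} applies, and the theorem is proved.\qed

\section{Appendix: the proof of Lemma \ref{error}}
Call a nonempty set $U\subset V$ \emph{recurrent} if the following directed graph on $U$ is strongly connected: for each constraint $e$ with $\{i(e)\}\cup S_e\subset U$, draw an arc from $i(e)$ to every $j\in S_e$. (These sets correspond to the end components of a Markov decision process \cite{dA}.) Singletons are recurrent, and so is the union of two recurrent sets that meet. The maximal recurrent sets therefore partition $V$; call them \emph{classes}. A constraint is \emph{inner} if $\{i(e)\}\cup S_e$ lies in one class, and \emph{outer} otherwise.

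\emph{Step 1.} Let $U$ be a class, let $m=\max_Ux$, and let $e$ be an inner constraint in $U$. Near $0$ the partial derivatives of $h_e$ are at least some $c>0$, and $h_e(m,\dots,m)=m$. Hence $h_e(x)\le m-c(m-x_j)$ for each $j\in S_e$, and so
\[
m-x_j\le(m-x_{i(e)}+\varepsilon)/c .
\]
Following arcs from a vertex where $x=m$, we get $m-x_j\le C\varepsilon$ for all $j\in U$. Let $\bar x$ be obtained by replacing $x$ on each class by its maximum there. Then $|\bar x-x|\le C\varepsilon$, so $\bar x$ violates each outer constraint by at most $C\varepsilon$.

\emph{Step 2.} Put $p_{ej}=\partial_jh_e(0)>0$ for $j\in S_e$, so that $\sum_jp_{ej}=1$. We claim that there is a vector $w$, constant on each class, such that
\[
\ell_e(w):=\sum_{j\in S_e}p_{ej}(w_{i(e)}-w_j)\le-1\qquad\text{for every outer }e .
\]
If not, Gordan's theorem of the alternative gives numbers $z_e\ge0$, indexed by the outer constraints and not all zero, such that $\sum_ez_e\ell_e(w)=0$ for every $w$ constant on classes. For each $e$ with $z_e>0$ and each $j\in S_e$, draw an arc of weight $z_ep_{ej}$ from the class of $i(e)$ to the class of $j$. Taking for $w$ the indicator function of a class shows that its incoming and outgoing weights are equal. So every connected component of this graph is strongly connected.

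Take a component that contains an arc. It has at least two classes, because the constraints involved are outer. Whenever it contains the class of $i(e)$ with $z_e>0$, it contains the classes of all $j\in S_e$. The union of its classes is therefore recurrent, contradicting maximality. This proves the claim.

\emph{Step 3.} Put $y=\bar x+C'\varepsilon w$. Since $y$ is constant on classes, it satisfies the inner constraints with equality. For an outer $e$, the derivative of $x_{i(e)}-h_e(x)$ in the direction $w$ is $\ell_e(w)\le-1$ at $0$, hence at most $-\frac12$ near $0$. So if $C'$ is a large enough constant and $|x|,\varepsilon$ are small, $y$ satisfies the outer constraints too.\qed

\begin{thebibliography}{99}
\bibitem{ABB} F. Alvarez, J. Bolte, O. Brahic, \emph{Hessian Riemannian gradient flows in convex programming}, SIAM J. Control Optim. 43 (2004), 477--501.
\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.
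\bibitem{CR} D. Cooper, I. Rivin, \emph{Combinatorial scalar curvature and rigidity of ball packings}, Math. Res. Lett. 3 (1996), 51--60.
\bibitem{dA} L. de Alfaro, \emph{Formal verification of probabilistic systems}, Ph.D. thesis, Stanford University, 1997.
\bibitem{Er} F. Eriksson, \emph{On the measure of solid angles}, Math. Mag. 63 (1990), 184--187.
\bibitem{GH} H. Ge, B. Hua, \emph{3-dimensional combinatorial Yamabe flow in hyperbolic background geometry}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1805.10643.
\bibitem{GJS} H. Ge, W. Jiang, L. Shen, \emph{On the deformation of ball packings}, Adv. Math. 398 (2022); arXiv:1805.10573.
\bibitem{G1} D. Glickenstein, \emph{A combinatorial Yamabe flow in three dimensions}, Topology 44 (2005), 791--808.
\bibitem{G2} D. Glickenstein, \emph{A maximum principle for combinatorial Yamabe flow}, Topology 44 (2005), 809--825.
\bibitem{HS} J. Hofbauer, K. Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.
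\bibitem{Ji} B. Ji, \emph{Infinite combinatorial Yamabe flows in three dimensions}, arXiv:2607.23584.
\bibitem{Ka} G. Kalai, \emph{Rigidity and the lower bound theorem 1}, Invent. Math. 88 (1987), 125--151.
\bibitem{Ri} I. Rivin, \emph{An extended correction to ``Combinatorial scalar curvature and rigidity of ball packings''}, arXiv:math/0302069.
\bibitem{Ta} A. Takatsu, \emph{Convergence of combinatorial Ricci flows to degenerate circle patterns}, arXiv:1806.05812.
\bibitem{T} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1980.
\bibitem{Wa} D. Walkup, \emph{The lower bound conjecture for 3- and 4-manifolds}, Acta Math. 125 (1970), 75--107.
\bibitem{Xu} X. Xu, \emph{On the global rigidity of sphere packings on 3-dimensional manifolds}, J. Differential Geom. 115 (2020), 175--193.
\end{thebibliography}

\end{document}
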